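\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathpazo}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcT}{\mathcal T}

\title{Dynamical simplices and positive column sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Melleray's criterion for a set of probability measures on a Cantor space to be the set of invariant measures of a minimal homeomorphism. Approximate divisibility comes from one Euclidean division. The homeomorphism is built independently of it, from one cutting and stacking lemma, and the earlier realization theorem of Ibarluc\'ia and Melleray is not used. We also show that product measures give explicit dynamical simplices which are biembeddable but not isomorphic.
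\end{abstract}
\maketitle

\section{Introduction}
This paper is about \emph{dynamical simplices}: a set of Borel probability measures on a Cantor space $X$ is called so when it is the set of all invariant measures of some minimal homeomorphism of $X$. We write $P(X)$ for the space of Borel probability measures on $X$, with the weak-$*$ topology, and consider two properties of a set $K \subseteq P(X)$.
\begin{itemize}
\item The \emph{Glasner--Weiss condition}: if $A,B$ are clopen and $\mu(A)<\mu(B)$ for every $\mu \in K$, then some clopen $C \subseteq B$ satisfies $\mu(C)=\mu(A)$ for every $\mu \in K$.
\item \emph{Approximate divisibility}: if $A$ is clopen, $n \ge 1$ is an integer and $\varepsilon>0$, then some clopen $B \subseteq A$ satisfies $0 \le \mu(A)-n\mu(B) \le \varepsilon$ for every $\mu \in K$.
\end{itemize}
Our aim is to give a simple proof of the main theorem of \cite{M}.

\begin{maintheorem}[Melleray \cite{M}]
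Let $K \subseteq P(X)$ be a nonempty compact convex set of atomless measures with full support, satisfying the Glasner--Weiss condition. Then $K$ is approximately divisible, and $K$ is a dynamical simplex.
\end{maintheorem}

Every dynamical simplex satisfies these hypotheses, the last one by \cite[Lemma~2.5]{GW}, so the theorem yields a characterization. It was proved by Akin \cite{Akin} for a single measure, and by Dahl \cite{Dahl} for finite-dimensional simplices with mutually singular extreme points.

The original proof of the general case occupies two papers. In \cite{M} one shows that the group $H$ of homeomorphisms preserving each measure of $K$ acts minimally, and obtains approximate divisibility by an induction which merges overlapping ``$N$-dividing partitions''. One then quotes the theorem of Ibarluc\'ia and Melleray \cite{IM}. They use approximate divisibility to build Kakutani--Rokhlin partitions with small base and top, arrange for the limit homeomorphism to have its topological full group dense in $H$, and prove separately that $H$ has no invariant measure outside $K$. Glasner \cite{G} recently gave another proof, for $K$ a Choquet simplex. It also goes through $H$ and dividing partitions, and continues with dimension groups and the realization theorem of Herman, Putnam and Skau \cite{HPS}.

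The proof below needs neither $H$, nor dividing partitions, nor dimension groups. Besides compactness, its only outside ingredient is the Hahn--Banach theorem. The two conclusions are proved independently of each other. For approximate divisibility, we copy small pieces of $A$ into one small set, allowing overlaps, and divide the multiplicities by $n$. For the homeomorphism, everything rests on the following statement (Lemma~\ref{l:positive}).
\begin{quote}
\emph{If a continuous function $f \colon X \to \Z$ has positive integral for every $\mu \in K$, then cutting and stacking can make the sum of $f$ along every column positive.}
\end{quote}
Applied to indicator functions, this shrinks the base and the top and gives minimality. Applied to all $f$, it rules out invariant measures outside $K$.

The framework of partitions into columns, the passage to the limit and the use of Hahn--Banach are taken from \cite{IM}. The closest antecedent of Lemma~\ref{l:positive} is in \cite[Section~3]{IM}, where columns of opposite signs are stacked so as to make the sums of $1_U-1_V$ vanish, for $U,V$ of equal measures. The new point is to work with strictly positive integrals: once the columns are thin enough, any column with nonpositive sum fits on top of the positive ones.

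Section~\ref{s:division} deals with approximate divisibility, including the version for minimal group actions proved in \cite{M}. Section~\ref{s:columns} contains the stacking lemma, and Section~\ref{s:homeo} completes the proof of the Main Theorem. Section~\ref{s:examples} is a complement, in which the Fra\"iss\'e limits used in \cite{M} to answer a question of Ash \cite{Ash} are replaced by product measures. We do not revisit the proof of Downarowicz's theorem given in \cite{M}.

\section{Approximate divisibility by Euclidean division}\label{s:division}
Until the end of Section~\ref{s:homeo}, $K$ satisfies the hypotheses of the Main Theorem, and $X$ carries a fixed compatible metric. Partitions are finite and consist of nonempty clopen sets. Two clopen sets are \emph{equivalent}, written $A \sim B$, if $\mu(A)=\mu(B)$ for all $\mu \in K$. By full support, a set equivalent to a nonempty one is nonempty. We begin with two standard facts (compare \cite[Section~2]{IM}).

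\begin{lemma}\label{l:basic}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\delta>0$, there is a partition of $X$ whose pieces have diameter less than $\delta$, and measure less than $\delta$ for all $\mu \in K$.
\item[(b)] If $A \sim B$ and $A_1,\ldots,A_r$ is a partition of $A$, then $B$ has a partition $B_1,\ldots,B_r$ with $B_i \sim A_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(U_k)$ be a decreasing basis of clopen neighborhoods of a point. The continuous functions $\mu \mapsto \mu(U_k)$ decrease to $0$ on the compact set $K$, hence uniformly by Dini's theorem. So every point has a clopen neighborhood which is small in both senses. Take a finite subcover and make it disjoint.

(b) If $r>1$, full support gives $\mu(A_1)<\mu(B)$ for all $\mu \in K$, so the Glasner--Weiss condition provides $B_1 \subseteq B$ with $B_1 \sim A_1$. Continue with $A \setminus A_1 \sim B \setminus B_1$.
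\end{proof}

\begin{theorem}\label{t:division}
$K$ is approximately divisible.
\end{theorem}

\begin{proof}
Fix $A$, $n$ and $\varepsilon$. By (a) there is a nonempty clopen $V$ with $\mu(V) \le \varepsilon/n$ for all $\mu \in K$. Since $\min_{\mu \in K}\mu(V)>0$, (a) and the Glasner--Weiss condition give a partition $A_1,\ldots,A_r$ of $A$ and clopen sets $V_i \subseteq V$, possibly overlapping, with $V_i \sim A_i$.

Let $W_1,\ldots,W_s$ be the partition of $V$ generated by the $V_i$. By (b), each $A_i$ splits into one equivalent copy of each $W_j$ contained in $V_i$. Thus $A$ is partitioned into copies of the $W_j$, say $k_j$ copies of $W_j$. Keep $\lfloor k_j/n \rfloor$ of these for each $j$, and let $B$ be the union of the copies kept. For all $\mu \in K$,
\[
0 \le \mu(A)-n\mu(B)=\sum_{j=1}^s \bigl(k_j-n\lfloor k_j/n \rfloor\bigr)\mu(W_j) \le n\mu(V) \le \varepsilon. \qedhere
\]
\end{proof}

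\begin{remark}
The same count proves \cite[Theorem~2.1]{M}: \emph{the invariant probability measures of any group $G$ of homeomorphisms acting minimally on $X$ form an approximately divisible set.} Indeed, orbits are infinite, so some nonempty clopen $V$ has at least $n/\varepsilon$ disjoint translates, and then $\mu(V) \le \varepsilon/n$ for all invariant $\mu$. The translates of $V$ cover $X$, so there are a partition $(A_i)$ of $A$ and elements $g_i \in G$ with $V_i:=g_iA_i \subseteq V$. Conclude as above, the copies being the sets $g_i^{-1}W_j$ for $W_j \subseteq V_i$.
\end{remark}

\section{Kakutani--Rokhlin partitions with positive column sums}\label{s:columns}
We now turn to the second conclusion of the Main Theorem. From the previous section we only use Lemma~\ref{l:basic}.

\begin{defn}
A \emph{column} is a sequence $C=(C_0,\ldots,C_h)$, $h \ge 0$, of disjoint, equivalent, nonempty clopen sets, called its \emph{levels}. Its \emph{base} is $C_0$ and its \emph{top} is $C_h$. A \emph{slice} of $C$ is a column $(C'_0,\ldots,C'_h)$ with $C'_j \subseteq C_j$ for all $j$.

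A \emph{KR-partition} is a finite family of columns whose levels together partition $X$. Its base and top are the unions of the bases and of the tops of its columns. A KR-partition $\mcS$ \emph{refines} a KR-partition $\mcT$ if every column of $\mcS$ is a concatenation of slices of columns of $\mcT$.
\end{defn}

Refinement is transitive, and the following two operations produce refinements.
\begin{itemize}
\item \emph{Cutting.} By Lemma~\ref{l:basic}(b), a partition of any one level of a column can be copied to the other levels, and this splits the column into slices. Doing so for one position $j$ after another, we can make every level lie in a piece of any given partition of $X$.
\item \emph{Stacking.} Two columns with equivalent bases can be replaced by their concatenation.
\end{itemize}

\begin{defn}
Suppose that $f \in C(X,\Z)$ is constant on each level of $\mcT$. The \emph{weight} $w(C)$ of a column $C$ is the sum of the values taken by $f$ on $C_0,\ldots,C_h$. We call $\mcT$ \emph{$f$-positive} if $f$ is constant on each level and all weights are strictly positive.
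\end{defn}

Slices of $C$ have the same weight as $C$, and weights add under concatenation. So every refinement of an $f$-positive KR-partition is $f$-positive. Also, if a measure $\nu$ gives equal mass to any two levels in the same column, as every $\nu \in K$ does, then
\begin{equation}\label{e:integral}
\int f\,d\nu=\sum_{C \in \mcT} w(C)\,\nu(C_0).
\end{equation}

\begin{lemma}\label{l:positive}
Let $f \in C(X,\Z)$ satisfy $\int f\,d\mu>0$ for all $\mu \in K$. Then every KR-partition has an $f$-positive refinement.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min_{\mu \in K}\int f\,d\mu>0$. Cut so that $f$ is constant on each level, and let $M \ge 1$ be an upper bound for the weights. Further cutting creates no new weights, so by Lemma~\ref{l:basic}(a) we may assume that
\begin{equation}\label{e:thin}
w(C) \le M \quad\text{and}\quad \mu(C_0)<\varepsilon/M \qquad \text{for all columns $C$ and all $\mu \in K$.}
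\end{equation}

Let $C$ be a column of least weight $m$, and suppose that $m \le 0$. Let $P$ be the union of the bases of the columns of positive weight. By \eqref{e:integral} and \eqref{e:thin},
\[
M\mu(C_0)<\varepsilon \le \int f\,d\mu \le M\mu(P) \qquad \text{for all } \mu \in K.
\]
Hence there is a clopen $E \subseteq P$ with $E \sim C_0$. Let $D^1,\ldots,D^r$ be the columns whose bases meet $E$; they have positive weight. Cut out of each $D^i$ a slice with base $E \cap D^i_0$ (this may be all of $D^i$). By Lemma~\ref{l:basic}(b), cut $C$ into $r$ slices whose bases are equivalent to $E \cap D^1_0,\ldots,E \cap D^r_0$ respectively. Stack the $i$-th slice of $C$ on the slice of $D^i$.

The column $C$ has disappeared. The stacked columns have weights $m+w(D^i)$, which lie in $(m,M]$. What remains of each $D^i$ keeps its positive weight, and the other columns are unchanged. So \eqref{e:thin} still holds, no weight is less than $m$, and there is one column of weight $m$ fewer. After finitely many such steps the least weight has increased. As it is an integer, it becomes positive after finitely many increases.
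\end{proof}

The next proof uses the rearrangement by which one properly orders a simple Bratteli diagram (see \cite{HPS}).

\begin{lemma}\label{l:small}
For each $\delta>0$, every KR-partition has a refinement whose levels, base and top all have diameter less than $\delta$.
\end{lemma}

\begin{proof}
Cut so that all levels have diameter less than $\delta$ and there are at least two columns $C \ne D$, and call the result $\mcT$. Apply Lemma~\ref{l:positive} to $1_{C_0}$ and then to $1_{D_0}$. This gives a refinement of $\mcT$ in which each column has a level inside $C_0$ and a level inside $D_0$. Each new column is therefore a concatenation of slices of columns of $\mcT$, among which are a slice of $C$ and a slice of $D$. Reorder its slices so that it starts with a slice of $C$ and ends with a slice of $D$. The result still refines $\mcT$, its base lies in the base of $C$, and its top lies in the top of $D$.
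\end{proof}

\section{A minimal homeomorphism with prescribed invariant measures}\label{s:homeo}

\begin{theorem}\label{t:homeo}
$K$ is a dynamical simplex.
\end{theorem}

\begin{proof}
The set $C(X,\Z)$ is countable. Let $(f_n)_{n \ge 1}$ list those of its elements which have positive integral for every $\mu \in K$. Let $\mcT_0$ consist of the single column $(X)$. Applying Lemma~\ref{l:positive} and then Lemma~\ref{l:small}, choose inductively an $f_n$-positive refinement $\mcT_n$ of $\mcT_{n-1}$ whose levels, base $B_n$ and top $T_n$ have diameter less than $1/n$.

\smallskip
\emph{The homeomorphism.} Call \emph{$n$-rectangles} the set $T_n \times B_n$ and the sets $C_j \times C_{j+1}$, where $C_j,C_{j+1}$ are consecutive levels of a column of $\mcT_n$. The first factors of the $n$-rectangles partition $X$, and so do the second factors. The two factors of an $n$-rectangle are equivalent and have diameter less than $1/n$.

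Let $R_n$ be the union of the $n$-rectangles. Two consecutive levels of $\mcT_{n+1}$ either belong to the same slice of a column of $\mcT_n$, or lie in $T_n$ and $B_n$ respectively. Moreover $T_{n+1} \subseteq T_n$ and $B_{n+1} \subseteq B_n$. Hence $R_{n+1} \subseteq R_n$. Each horizontal or vertical section of $R=\bigcap_n R_n$ is thus a decreasing intersection of nonempty compact sets with diameters tending to $0$, that is, a single point. So $R$ is the graph of a bijection $\varphi$ of $X$. As $R$ is closed and $X$ is compact, $\varphi$ is a homeomorphism. For each $n$-rectangle $U \times V$, the inclusion $R \subseteq R_n$ gives $\varphi(U) \subseteq V$ and $\varphi^{-1}(V) \subseteq U$, so $\varphi(U)=V$.

\smallskip
\emph{Minimality.} If $U$ is clopen and nonempty, then $1_U=f_n$ for some $n$, so each column of $\mcT_n$ has a level inside $U$. Every orbit visits all the levels of some column of $\mcT_n$, and therefore meets $U$.

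\smallskip
\emph{The measures in $K$ are invariant.} For large $n$, a given clopen set $A$ is a union of first factors of $n$-rectangles. Hence $\varphi(A) \sim A$.

\smallskip
\emph{There are no other invariant measures.} Let $\nu \in P(X) \setminus K$. As $K$ is compact and convex, the Hahn--Banach theorem gives $g \in C(X,\R)$ with $\int g\,d\nu<\min_{\mu \in K}\int g\,d\mu$. Adding a constant and rescaling, we may assume that $\int g\,d\nu<-1$ and that $\int g\,d\mu>1$ for all $\mu \in K$. Rounding a locally constant approximation of $g$ gives $f \in C(X,\Z)$ with $\|f-g\|_\infty \le 1$. Then $f=f_n$ for some $n$, and $\int f\,d\nu<0$. If $\nu$ were $\varphi$-invariant, \eqref{e:integral} would apply to $\nu$ and the $f$-positive KR-partition $\mcT_n$, and would give $\int f\,d\nu \ge 0$.
\end{proof}

Theorems~\ref{t:division} and~\ref{t:homeo} together are the Main Theorem.

\section{Biembeddable dynamical simplices from product measures}\label{s:examples}
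The following application of the Main Theorem is used in \cite{M} to separate speedup equivalence from orbit equivalence. As there, we start from two non-isomorphic simplices each of which is a face of the other, but the measures are now explicit.

\begin{theorem}[Melleray \cite{M}]
There are dynamical simplices $K,L$ on $X$ such that each is carried into the other by a homeomorphism of $X$, while no homeomorphism of $X$ carries $K$ onto $L$.
\end{theorem}

\begin{proof}
Let $Z$ be a nonempty, compact, metrizable, zero-dimensional space, and let $F_Z$ be the countable set of locally constant maps $Z \to \Q \cap (0,1)$. On the Cantor space $X_Z=\{0,1\}^{F_Z \times \N}$, let $\mu_z$, for $z \in Z$, be the product measure under which the coordinate $(p,k)$ equals $1$ with probability $p(z)$. If $A \subseteq X_Z$ is clopen and nonempty, then $\widehat A(z)=\mu_z(A)$ is a locally constant function with positive rational values.

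The map $\lambda \mapsto \int \mu_z\,d\lambda(z)$ from $P(Z)$ to $P(X_Z)$ is continuous and affine. It is injective, because the image of $\lambda$ determines $\int p\,d\lambda$ for all $p \in F_Z$. Its range $K_Z$ is thus compact and convex, with extreme boundary homeomorphic to $Z$. The measures in $K_Z$ have full support. They are atomless, since under each of them the coordinates $(1/2,k)$, $k \in \N$, are independent fair bits.

Suppose that $A,B$ are nonempty clopen sets with $\widehat A<\widehat B$ on $Z$. Then $p=\widehat A/\widehat B$ belongs to $F_Z$. Choose $k$ such that $B$ does not depend on the coordinate $(p,k)$, and put $C=\{x \in B \colon x(p,k)=1\}$. Then $\widehat C=p\widehat B=\widehat A$. So the Glasner--Weiss condition holds, and $K_Z$ is a dynamical simplex.

Now let $\iota \colon Y \to Z$ be a continuous injection between two such spaces. Clopen partitions of $\iota(Y)$ extend to $Z$, so for each $q \in F_Y$ the set $\{(p,k) \in F_Z \times \N \colon p \circ \iota=q\}$ is countably infinite. Match it bijectively with $\{q\} \times \N$. This relabelling of coordinates is a homeomorphism $X_Y \to X_Z$ which sends $\mu_y$ to $\mu_{\iota(y)}$, hence $K_Y$ into $K_Z$.

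Take for $Z$ a Cantor space and for $Y$ a Cantor space with one isolated point added, and identify $X_Y$ and $X_Z$ with $X$. Each of $Y,Z$ embeds in the other, so each of $K_Y,K_Z$ is carried into the other. Their extreme boundaries are not homeomorphic, so no homeomorphism carries one onto the other.
\end{proof}

\end{document}
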